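\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\B}{\mathscr{B}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Gb}{\overline{\mathscr{G}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}[1]{\mathbf{1}_{#1}}
\setlist[enumerate]{label={\normalfont(\alph*)}}

\subjclass{46H10, 47L10, 46E15 (primary); 46B03, 46B26, 46H40, 47L20 (secondary).}
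\keywords{$C(K)$-space, scattered space, almost disjoint family, quotient algebra, closed operator ideal, uniqueness of algebra norm, isomorphic classification.}

\begin{document}

\title[Universality of operators on scattered $C(K)$-spaces]{Universality of the algebras of operators on scattered $C(K)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every real unital Banach algebra is isometrically isomorphic to the quotient of $\B(C_0(K))$ by the closure of the ideal of operators factoring through $C_0(L)$, for some scattered, locally compact spaces $K$ and $L$ of height two. The same holds for whole categories of operators. It follows that every pattern of isomorphisms and complemented embeddings between finite direct sums of Banach spaces occurs among such spaces $C_0(K)$, and that the isomorphic classification of $C(K)$-spaces depends on the scalar field. We also determine which finite-dimensional algebras are quotients of $\B(C_0(K))$ by the operators with separable range, for $K$ a Mr\'owka space. This settles the finite-dimensional case of a question of Koszmider and Laustsen and proves a conjecture of Acuaviva. All results are obtained in ZFC.
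\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Quotients of the algebra of operators}

For a Banach space $X$, let $\B(X)$ be the algebra of bounded operators on $X$, and let $\mathscr{K}(X)$ and $\X(X)$ be the ideals of compact operators and of operators with separable range. We are interested in the quotients of $\B(C_0(K))$ when $K$ is a scattered, locally compact Hausdorff space.

The simplest such spaces, after the discrete ones, come from almost disjoint families. Given a set $\Gamma$ and a family of countably infinite subsets of $\Gamma$ with pairwise finite intersections, declare the points of $\Gamma$ isolated and add one point for each member $A$ of the family, so that $A$ together with this point is a compact open set. We call the result a \emph{$\Psi$-space}, and a \emph{Mr\'owka space} if $\Gamma$ is countable.

Several results show that quotients of $\B(C_0(K))$ can be very well behaved. Acuaviva \cite[Theorem 1.1]{Acu1} proved that, for every scattered $K$, the essential norm on the Calkin algebra $\B(C_0(K))/\mathscr{K}(C_0(K))$ is \emph{minimal}, that is, dominated by a multiple of any other algebra norm. Koszmider and Laustsen \cite{KL}, removing the continuum hypothesis from \cite{Kos1}, built a Mr\'owka space for which $\X(C_0(K))$ has codimension one. For that space, Arnott and Laustsen \cite{AL} showed that every quotient of $\B(C_0(K))$ by a closed ideal has a unique algebra norm.

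How far such results can go depends on which quotients actually occur. Koszmider and Laustsen \cite[Question 46]{KL} asked which unital Banach algebras have the form $\B(C_0(K))/\X(C_0(K))$ for a Mr\'owka space $K$. The strongest earlier result that we know of is again due to Acuaviva \cite[Theorem 1.5]{Acu2}, who realized countable products of matrix algebras, incidence algebras and copies of $\B(c_0)$. He also obtained in ZFC a discontinuous homomorphism from some $\B(C_0(K))$ \cite[Theorem 1.8]{Acu2}, which answers \cite[Question 1.2]{Acu1}. For the parallel problem of realizing Calkin algebras on general Banach spaces, see \cite{Mot,LS} for positive results and \cite{AA} for an algebra which cannot be realized.

Our first theorem says that every unital Banach algebra occurs as a quotient. We write $\G_W(X,Y)$ for the linear span of the operators $X\to Y$ which factor through the Banach space $W$, and $\Gb_W(X,Y)$ for its norm closure. Units of Banach algebras have norm one.

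\begin{theorem}\label{th:algebra}
Let $\A$ be a unital Banach algebra.
\begin{enumerate}
\item For real scalars, there are $\Psi$-spaces $K$ and $L$ such that
\[
\B(C_0(K))\big/\,\Gb_{C_0(L)}(C_0(K))
\]
is isometrically isomorphic to $\A$.
\item For complex scalars, $\A$ is isomorphic to an algebra of this form if and only if it is isomorphic to the complexification of a real Banach algebra.
\item For either field, $\A$ is isometrically isomorphic to a quotient of the Calkin algebra of $C_0(K)$ for some $\Psi$-space $K$.
\end{enumerate}
If $\A$ is separable, all these spaces can be chosen to be Mr\'owka spaces.
\end{theorem}

The next two theorems concern the quotient by $\X$ itself. Let $M$ be a monoid with a zero element $0\neq1$. We call $M$ \emph{weakly cancellative} if, for all $s,t\in M$ with $t\ne0$, each of the equations $sx=t$ and $xs=t$ has finitely many solutions $x\in M$. We denote by $\ell_1[M]$ the Banach algebra $\ell_1(M\setminus\{0\})$, in which the unit vectors multiply as in $M$ and the zero of $M$ is identified with the zero vector.

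\begin{theorem}\label{th:monoid}
For every countable, weakly cancellative monoid $M$ with zero, there is a Mr\'owka space $K$ such that $\B(C_0(K))/\X(C_0(K))$ is isometrically isomorphic to $\ell_1[M]$, and the quotient map has an isometric homomorphism as a right inverse.
\end{theorem}

This includes the group algebra $\ell_1(G)$ of every countable group. In finite dimensions, we answer the question of Koszmider and Laustsen completely.

\begin{theorem}\label{th:finite}
Let $\A$ be a finite-dimensional unital algebra. For real scalars, there is a Mr\'owka space $K$ with
\[
\B(C_0(K))/\X(C_0(K))\cong\A.
\]
For complex scalars, such a space exists if and only if $\A$ is the complexification of a real algebra.
\end{theorem}

We record two consequences. The first answers \cite[Question 1.11]{Acu2} in the way conjectured there. The second shows that the minimality theorem of \cite{Acu1} fails as soon as the compact operators are replaced by the next closed ideal.

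\begin{corollary}\label{cor:ideals}
For every $n\geq1$ there is a Mr\'owka space $K$ such that $\B(C_0(K))$ has exactly $n$ non-zero proper closed ideals, and these form a chain.
\end{corollary}

\begin{corollary}\label{cor:norms}
There is a Mr\'owka space $K$ such that the quotient norm on $\B(C_0(K))/\X(C_0(K))$ is not minimal, and this algebra has two inequivalent complete algebra norms.
\end{corollary}

\subsection{Categories of operators and isomorphic classification}

Theorem \ref{th:algebra}(a) is a special case of our main result, which prescribes the operators between many spaces at once. By a \emph{category of operators} on a family $(Y_i)_{i\in I}$ of Banach spaces we mean a family $\C$ of closed subspaces $\C(i,j)\subset\B(Y_i,Y_j)$ which contains the identity operators and is closed under composition. It is \emph{separable} if $I$ is countable and each $\C(i,j)$ is separable. We write $X\simeq Y$ for isomorphism of Banach spaces.

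\begin{theorem}\label{th:category}
Let the scalars be real, and let $\C$ be a category of operators on $(Y_i)_{i\in I}$. There are $\Psi$-spaces $K_i$ $(i\in I)$ and $L$, and surjective linear isometries
\[
\B(C_0(K_i),C_0(K_j))\big/\,\Gb_{C_0(L)}(C_0(K_i),C_0(K_j))\longrightarrow\C(i,j)\qquad(i,j\in I)
\]
which preserve identities and composition. Moreover, $C_0(L)\simeq c_0(C_0(L))$ and $C_0(K_i)\simeq C_0(K_i)\oplus C_0(L)$ for all $i$. If $\C$ is separable, the $K_i$ and $L$ can be chosen to be Mr\'owka spaces.
\end{theorem}

Pe{\l}czy\'nski's decomposition method turns an isomorphism modulo $\Gb_{C_0(L)}$ into a true isomorphism. This gives the following transfer principle.

\begin{theorem}\label{th:transfer}
For every family $(Y_i)_{i\in I}$ of real, or of complex, Banach spaces there are $\Psi$-spaces $(K_i)_{i\in I}$ such that, for all $m,n\ge1$ and all $i_1,\dots,i_m,j_1,\dots,j_n\in I$,
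\[
\bigoplus_{k=1}^m Y_{i_k}\simeq\bigoplus_{k=1}^n Y_{j_k}
\quad\Longleftrightarrow\quad
\bigoplus_{k=1}^m C_0(K_{i_k})\simeq\bigoplus_{k=1}^n C_0(K_{j_k}).
\]
The same equivalence holds with $\simeq$ replaced by ``is isomorphic to a complemented subspace of''. If $I$ is countable, the $K_i$ can be chosen to be Mr\'owka spaces.
\end{theorem}

Thus, as far as finite direct sums are concerned, these $C(K)$-spaces are exactly as complicated as arbitrary Banach spaces. For example, the phenomena of this kind found by Gowers and Maurey \cite{Gow,GM} all occur for Mr\'owka spaces. The closest earlier result is Koszmider's $C(K)$-space without the Schroeder--Bernstein property \cite{Kos2}, for which $K$ is not scattered.

Applied to the two real line bundles over the circle, Theorem \ref{th:category} shows that the classification of $C(K)$-spaces is not the same problem over $\mathbb R$ and over $\mathbb C$.

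\begin{theorem}\label{th:scalars}
There are separable, scattered, compact Hausdorff spaces $K$ and $L$ such that $C(K,\mathbb C)$ and $C(L,\mathbb C)$ are isomorphic as complex Banach spaces, while $C(K,\mathbb R)\not\simeq C(L,\mathbb R)$.
\end{theorem}

\section{Organization}

Section \ref{sec:prelim} states our basic tool, Theorem \ref{th:main}, which realizes the algebra of all operators leaving given subspaces invariant, and derives Theorem \ref{th:monoid} from it. The idea of prescribing an endomorphism algebra goes back to Corner \cite{Cor}, and that of encoding an algebra by distinguished subspaces can be found in Brenner's paper \cite{Bre}. On Banach spaces, algebras generated by semigroups were realized by Gowers and Maurey \cite{GM}.

Sections \ref{sec:tree} and \ref{sec:main} prove Theorem \ref{th:main}. As in \cite{Kos1,KL}, we represent operators by matrices and choose an almost disjoint family which defeats the unwanted ones; Marciszewski \cite{Mar} gave an earlier construction of this type. Our version is vector-valued, attaches a subspace to each member of the family, and works at arbitrarily large cardinals.

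Section \ref{sec:category} proves Theorems \ref{th:category} and \ref{th:algebra}. The main step is to build a weakly cancellative monoid in which each linear relation of $\C$ holds modulo an idempotent whose range is again a space of continuous functions. Theorems \ref{th:transfer} and \ref{th:scalars} follow in Section \ref{sec:sums}.

Section \ref{sec:finite} proves Theorem \ref{th:finite}, by encoding real structure constants in infinite matrices of zeros and ones. It ends with the proofs of the two corollaries.

\section{Preliminaries and proof of Theorem \ref{th:monoid}}\label{sec:prelim}

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$ unless it is specified, and finite direct sums carry the maximum norm unless another is given. A \emph{metric surjection} is an operator mapping the open unit ball onto the open unit ball.

A locally compact Hausdorff space is a $\Psi$-space precisely when each of its compact subsets is countable and has finitely many accumulation points. The Mr\'owka spaces are the separable $\Psi$-spaces. If $K$ comes from an almost disjoint family on $\Gamma$, then restriction to $\Gamma$ identifies $C_0(K)$ with the closed linear span in $\ell_\infty(\Gamma)$ of $c_0(\Gamma)$ and the indicator functions of the members of the family.

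\begin{lemma}\label{lmm:psi}
Let $K$ be a $\Psi$-space.
\begin{enumerate}
\item Every closed subalgebra of $C_0(K,\mathbb R)$ is isometric to $C_0(L,\mathbb R)$ for a $\Psi$-space $L$, which is separable if $K$ is.
\item Every operator in $\X(C_0(K))$ factors through $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Stone--Weierstrass theorem, the subalgebra is $C_0(L,\mathbb R)$, where $L$ is the image of an open subset of $K$ under a proper continuous map. Each compact subset of $L$ is therefore the image of a compact set $C\subset K$, and its accumulation points are images of accumulation points of $C$. Separability passes to open subsets and to continuous images.

(b) The range lies in $C_0(U)$ for a $\sigma$-compact, hence countable, open set $U$. Such a set is a topological sum of countably many points and convergent sequences. So $C_0(U)$ is finite-dimensional or isomorphic to $c_0$.
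\end{proof}

A \emph{block subspace} of $c_0(\Gamma)$ is the closed linear span of the indicator functions of pairwise disjoint, non-empty finite sets, called its blocks. A \emph{substitution operator} $c_0(\Gamma_1)\to c_0(\Gamma_2)$ is given by a finite-to-one map $\sigma$ from a subset of $\Gamma_2$ to $\Gamma_1$: it sends $f$ to $f\circ\sigma$, extended by zero. Equivalently, its matrix consists of zeros and ones, with at most one $1$ in each row and finitely many in each column. A substitution operator is multiplicative. Its graph is a block subspace of $c_0(\Gamma_1\sqcup\Gamma_2)$, with blocks $\{\gamma\}\cup\sigma^{-1}(\gamma)$ for $\gamma\in\Gamma_1$.

We call a cardinal $\kappa$ \emph{admissible} if it has cofinality $\omega$ and $2^\mu<\kappa$ for all $\mu<\kappa$. The cardinal $\omega$ is admissible, there are arbitrarily large admissible cardinals, and all of them satisfy $\kappa^\omega=2^\kappa$ \cite[Chapter 5]{Jech}. Let $\X_\kappa(X)$ be the closed ideal of operators whose range has density at most $\kappa$, so that $\X_\omega=\X$. For a family $\F$ of closed subspaces of a Banach space $E$, put
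\[
\Alg\F=\{a\in\B(E): a(F)\subset F\text{ for all }F\in\F\}.
\]

The following theorem will be proved in Sections \ref{sec:tree} and \ref{sec:main}.

\begin{theorem}\label{th:main}
Let $\kappa$ be admissible. Let $E\neq\{0\}$ be a Banach space of density at most $\kappa$ whose dual unit ball is weak$^*$ sequentially compact, and let $\F$ be a family of at most $\kappa$ closed subspaces of $E$. Then there are a set $D$ of cardinality $\kappa$, a closed subspace $X$ of $\ell_\infty(D,E)$ and a contractive unital homomorphism $\Lambda\colon\B(X)\to\Alg\F$ with the following properties.
\begin{enumerate}
\item The formula $\widehat a f=a\circ f$ defines an isometric homomorphism $a\mapsto\widehat a$ from $\Alg\F$ into $\B(X)$, and $\Lambda(\widehat a)=a$.
\item $\ker\Lambda=\X_\kappa(X)$.
\item Let $T\in\B(X)$ and let $(T_\gamma)$ be a family in $\B(X)$, of any cardinality, such that $Tf=\sum_\gamma T_\gamma f$ unconditionally for each $f\in X$. Then $\Lambda(T)x=\sum_\gamma\Lambda(T_\gamma)x$ for each $x\in E$.
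\item If $E=c_0(\Gamma)$ and $\F$ consists of block subspaces, then $X=C_0(K)$ as a subspace of $\ell_\infty(D\times\Gamma)$, where $K$ is the $\Psi$-space of an almost disjoint family on $D\times\Gamma$.
\end{enumerate}
\end{theorem}

The dual unit ball of $c_0(\Gamma)$ is weak$^*$ sequentially compact, since a sequence in $\ell_1(\Gamma)$ is supported on a countable set. Theorem \ref{th:monoid} follows from the case $\kappa=\omega$ of the next result.

\begin{proposition}\label{prop:monoid}
Let $M$ be a weakly cancellative monoid with zero, and let $\kappa\geq|M|$ be admissible. There are a $\Psi$-space $K$, separable if $\kappa=\omega$, and a contractive unital homomorphism $\Lambda\colon\B(C_0(K))\to\ell_1[M]$ with kernel $\X_\kappa(C_0(K))$, such that:
\begin{enumerate}
\item $\Lambda$ has an isometric unital homomorphism $a\mapsto\widehat a$ as a right inverse, and $\widehat s$ is a multiplicative operator on $C_0(K)$ for each $s\in M$;
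\item if $Tf=\sum_\gamma T_\gamma f$ unconditionally for each $f\in C_0(K)$, then $\Lambda(T)=\sum_\gamma\Lambda(T_\gamma)$ in the norm of $\ell_1[M]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V=c_0(M\setminus\{0\})$, with the convention $f(0)=0$. By weak cancellativity,
\[
(L_sf)(t)=f(st)\qquad\text{and}\qquad(R_sf)(t)=f(ts)
\]
define substitution operators on $V$. We have $R_sR_t=R_{st}$ and $L_sR_t=R_tL_s$. For $a\in\ell_1[M]$ put $R_a=\sum_sa_sR_s$. Since $(R_af)(1)=\langle a,f\rangle$, the homomorphism $a\mapsto R_a$ is isometric. If $S\in\B(V)$ commutes with every $L_t$, and $a=S^*\delta_1$, then
\[
(Sf)(t)=(L_tSf)(1)=(SL_tf)(1)=\sum_sa_sf(ts)=(R_af)(t).
\]
So the commutant of the operators $L_t$ is $\{R_a:a\in\ell_1[M]\}$.

Let $E=V\oplus V$, and let $\F$ consist of the two summands and the graphs of the operators $L_t$. These are block subspaces. As $L_1$ is the identity,
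\[
\Alg\F=\{R_a\oplus R_a:a\in\ell_1[M]\},
\]
and we identify this algebra with $\ell_1[M]$. Theorem \ref{th:main} now gives everything except norm convergence in (b).

In (b), the finite partial sums of $\sum T_\gamma$ are uniformly bounded, by the uniform boundedness principle. Hence so are those of $\sum\Lambda(T_\gamma)$. Since $\ell_1[M]$ contains no copy of $c_0$, the Bessaga--Pe{\l}czy\'nski theorem \cite[Section 2.4]{AK} shows that every countable subfamily of $(\Lambda(T_\gamma))$, and therefore the whole family, is unconditionally summable in norm. The sum is $\Lambda(T)$ by Theorem \ref{th:main}(c).
\end{proof}

\begin{rem}
Let $\A$ be any separable unital Banach algebra. Take $E=\A\oplus\A$, and let $\F$ consist of the two summands and the graphs of the right multiplications by a dense sequence containing $1$. Theorem \ref{th:main} then gives a subspace $X$ of $\ell_\infty$ with $\B(X)/\X(X)\cong\A$ isometrically. The work in Sections \ref{sec:category} and \ref{sec:finite} is needed because we want $X$ to be a $C(K)$-space.
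\end{rem}

\section{Topological preliminaries and matrices}\label{sec:tree}

In this section and the next, we fix $\kappa$, $E$ and $\F$ as in Theorem \ref{th:main}, and we may assume that $E\in\F$. Put $\lambda=2^\kappa$, and fix a $1$-norming set $N\subset B_{E^*}$ with $|N|\le\kappa$.

Let $D$ be the set of finite sequences in $\kappa$, and let $Z$ be the set of infinite sequences in $\kappa$, with the product of the discrete topologies. For $z\in Z$, let $D(z,n)$ be the set of those $d\in D$ which extend the first $n$ terms of $z$. For $S\subset D$, the set
\[
S'=\{z\in Z: S\cap D(z,n)\ne\emptyset\text{ for all }n\}
\]
is closed in $Z$. We call $S$ \emph{large} if $|S'|>\kappa$.

A countably infinite set $A\subset D$ \emph{converges to} $z$ if $A\setminus D(z,n)$ is finite for all $n$. In that case $A'=\{z\}$, and $A\cap S$ is finite whenever $z\notin S'$. If $z\in S'$, then some subset of $S$ converges to $z$.

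The following fact is classical; compare \cite{Stone}.

\begin{lemma}\label{lmm:closed}
If $C\subset Z$ is closed and $|C|>\kappa$, then $|C|=\lambda$.
\end{lemma}

\begin{proof}
For $\kappa=\omega$ this follows from the Cantor--Bendixson theorem. Otherwise, write $\kappa=\sup_n\kappa_n$ for an increasing sequence of infinite cardinals $\kappa_n<\kappa$. Call $d\in D$ rich if more than $\kappa$ points of $C$ extend it. At most $\kappa$ points of $C$ have an initial segment which is not rich.

Given a rich $d$ and $n\in\mathbb N$, there is a length at which $d$ has more than $\kappa_n$ rich extensions. Indeed, otherwise at most $\kappa_n^\omega+\kappa=\kappa$ points of $C$ would extend $d$. Iterating this from the empty sequence, and using that $C$ is closed, we obtain an injection of $\prod_n\kappa_n$ into $C$. This product has cardinality $\kappa^\omega=\lambda$.
\end{proof}

\begin{definition}
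A \emph{matrix} is a function $m\colon D\times D\to E$ such that
\[
\sup\Big\{\sum_{e\in D}|\varphi(m(d,e))|: d\in D,\ \varphi\in N\Big\}<\infty .
\]
For $A\subset D$ and $f\in\ell_\infty(D,E)$, we write $f=mA$ to mean that
\[
\varphi(f(d))=\sum_{e\in A}\varphi(m(d,e))\qquad(d\in D,\ \varphi\in N).
\]
For $\varepsilon>0$, let $\Bad(m,\varepsilon)$ be the set of $z\in Z$ with the following property: for every $n$ there are infinitely many $d\in D$ such that
\[
\Big\|\sum_{e\in H}m(d,e)\Big\|>\varepsilon\quad\text{for some finite }H\subset D(z,n)\setminus\{d\}.
\]
\end{definition}

For fixed $n$ this condition depends only on the first $n$ terms of $z$, so $\Bad(m,\varepsilon)$ is closed. The next lemma shows that a matrix can be defeated at any of its bad points.

\begin{lemma}\label{lmm:kill}
Let $z\in\Bad(m,\varepsilon)$, and let $\mathcal A$ be a family of subsets of $D$. There are a set $A$ converging to $z$ and a countably infinite set $B\subset D\setminus A$ such that:
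\begin{enumerate}
\item $|B'|\le1$;
\item $B$ is contained in a member of $\mathcal A$, or has finite intersection with every member of $\mathcal A$;
\item if $f\in\ell_\infty(D,E)$ and $f=mA$, then $f$ has no norm limit along $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose points $d_n$, finite sets $H_n$ and functionals $\varphi_n\in N$ recursively. At step $n$, let $G_n=\bigcup_{k<n}(H_k\cup\{d_k\})$, and take $r_n\ge n$ greater than the length of every element of $G_n$. Choose $d_n\notin G_n$, a finite set $H_n\subset D(z,r_n)\setminus\{d_n\}$ and $\varphi_n\in N$ so that the measure
\[
\mu_n(S)=\sum_{e\in S}\varphi_n(m(d_n,e))\qquad(S\subset D)
\]
satisfies $|\mu_n(H_n)|>\varepsilon$. The sets $H_n$ are non-empty and pairwise disjoint. The points $d_n$ are distinct and belong to none of these sets.

The measures $\mu_n$ are uniformly bounded. By Rosenthal's lemma \cite[Lemma 1.1]{Ros}, after passing to a subsequence we have
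\[
\sum_{k\neq n}|\mu_n|(H_k)<\varepsilon/3\qquad(n\in\mathbb N).
\]
Passing to further subsequences, we may assume that $(\varphi_n)$ is weak$^*$ convergent and that $B=\{d_n:n\in\mathbb N\}$ satisfies (a) and (b).

The set $A=\bigcup_nH_{2n}$ converges to $z$. If $f=mA$, then $|\varphi_n(f(d_n))|=|\mu_n(A)|$ is greater than $2\varepsilon/3$ for even $n$ and less than $\varepsilon/3$ for odd $n$. But if $(f(d_n))$ converged in norm, then $(\varphi_n(f(d_n)))$ would converge.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{The space}
We consider three kinds of \emph{tasks}:
\begin{enumerate}[label={\normalfont(\Roman*)}]
\item a subspace $F\in\F$;
\item a pair $(S_0,S_1)$ of large subsets of $D$;
\item a pair $(m,\varepsilon)$, where $m$ is a matrix, $\varepsilon>0$ is rational and $|\Bad(m,\varepsilon)|>\kappa$.
\end{enumerate}
Since $|E|\le\kappa^\omega=\lambda$ and $\lambda^\kappa=\lambda$, there are at most $\lambda$ tasks. List them in a sequence of length $\lambda$ in which each appears $\lambda$ times.

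At stage $\xi<\lambda$ we choose a set $A_\xi\subset D$ which is a union of one or two convergent sets, a subspace $F_\xi\in\F$, and a finite set $P_\xi\subset Z$ containing $A_\xi'$. Call a point of $Z$ \emph{unused} if it lies outside $\bigcup_{\eta<\xi}P_\eta$. This union has cardinality less than $\lambda$. So, by Lemma \ref{lmm:closed}, every closed set of cardinality greater than $\kappa$ contains an unused point. We act according to the kind of the $\xi$th task.
\begin{enumerate}[label={\normalfont(\Roman*)}]
\item Let $A_\xi$ converge to an unused point. Put $F_\xi=F$ and $P_\xi=A_\xi'$.
\item Let $A_\xi$ be the union of a subset of $S_0$ and a subset of $S_1$, each converging to an unused point. Put $F_\xi=E$ and $P_\xi=A'_\xi$.
\item Apply Lemma \ref{lmm:kill} to an unused point of $\Bad(m,\varepsilon)$ and the family $\{A_\eta:\eta<\xi\}$, obtaining sets $A_\xi$ and $B_\xi$. Put $F_\xi=E$ and $P_\xi=A_\xi'\cup B_\xi'$.
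\end{enumerate}
The sets $A_\xi'$ are pairwise disjoint, so the sets $A_\xi$ are almost disjoint. Write $\id{A}\otimes x$ for the function equal to $x$ on $A$ and to $0$ elsewhere, and define
\[
X=\overline{\operatorname{span}}\big(c_0(D,E)\cup\{\id{A_\xi}\otimes x:\xi<\lambda,\ x\in F_\xi\}\big)\subset\ell_\infty(D,E).
\]
Property (d) of the theorem holds with the almost disjoint family of all sets $A_\xi\times Q$, where $Q$ is a block of $F_\xi$. It is also clear that $a\mapsto\widehat a$ is an isometric unital homomorphism from $\Alg\F$ into $\B(X)$.

Every $f\in X$ has a norm limit $\ell_\xi(f)\in F_\xi$ along $A_\xi$, and $\ell_\xi(f)\ne0$ for only countably many $\xi$. Indeed, these statements hold for the generators and pass to linear combinations and uniform limits.

\begin{lemma}\label{lmm:promise}
If the $\xi$th task is $(m,\varepsilon)$, then no $f\in X$ satisfies $f=mA_\xi$.
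\end{lemma}

\begin{proof}
The set $B_\xi$ is disjoint from $A_\xi$. It has finite intersection with $A_\eta$ for $\eta>\xi$, because $B_\xi'\subset P_\xi$. By Lemma \ref{lmm:kill}(b), it is therefore either contained in some $A_\eta$ or almost disjoint from all of them. In both cases every $f\in X$ has a limit along $B_\xi$, and Lemma \ref{lmm:kill}(c) applies.
\end{proof}

\subsection{The operators}
Fix $T\in\B(X)$. Let $Y$ be the closure of $c_0(D,E)+T(c_0(D,E))$, which has density at most $\kappa$.

\begin{proposition}\label{prop:diagonal}
For each $x\in E$ there is $y\in E$ such that, for all but at most $\kappa$ of the indices $\xi$ with $x\in F_\xi$, we have $y\in F_\xi$,
\begin{equation}\label{eq:diag}
y=\lim_{d\in A_\xi}T(\id{\{d\}}\otimes x)(d),
\qquad\text{and}\qquad
T(\id{A_\xi}\otimes x)-\id{A_\xi}\otimes y\in Y.
\end{equation}
\end{proposition}

\begin{proof}
We consider only indices $\xi$ with $x\in F_\xi$. These include all stages of kinds (II) and (III). The formula $m(d,e)=T(\id{\{e\}}\otimes x)(d)$ defines a matrix, since $\sum_e|\varphi(m(d,e))|\le\norm T\norm x$.

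\smallskip
\emph{Step 1. For all but at most $\kappa$ indices $\xi$,}
\begin{equation}\label{eq:repr}
T(\id{A_\xi}\otimes x)=mA_\xi .
\end{equation}
Fix $d\in D$ and $\varphi\in N$, and put
\[
c_\xi=\varphi\big(T(\id{A_\xi}\otimes x)(d)\big)-\sum_{e\in A_\xi}\varphi(m(d,e))
=\lim_G\varphi\big(T(\id{A_\xi\setminus G}\otimes x)(d)\big),
\]
where $G$ increases through the finite subsets of $D$. For finitely many distinct $\xi$, the sets $A_\xi\setminus G$ are pairwise disjoint once $G$ is big enough. Hence $\sum_\xi|c_\xi|\le\norm T\norm x$, and only countably many $c_\xi$ are non-zero. Since there are at most $\kappa$ pairs $(d,\varphi)$, the assertion follows.

\smallskip
\emph{Step 2. Good indices.}
We have $|\Bad(m,\varepsilon)|\le\kappa$ for each rational $\varepsilon>0$. Otherwise $(m,\varepsilon)$ would be a task, and one of the $\lambda$ stages devoted to it would satisfy \eqref{eq:repr}, contrary to Lemma \ref{lmm:promise}.

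Fix a base $\mathcal U$ for the norm topology of $E$ with $|\mathcal U|\le\kappa$, and put $S_U=\{d\in D:m(d,d)\in U\}$ for $U\in\mathcal U$. Let $Z_0$ be the union of the sets $\Bad(m,\varepsilon)$, for rational $\varepsilon>0$, and of the sets $S_U'$ for which $S_U$ is not large. Then $|Z_0|\le\kappa$. Call $\xi$ \emph{good} if \eqref{eq:repr} holds and $A_\xi'\cap Z_0=\emptyset$. As the sets $A'_\xi$ are pairwise disjoint, all but at most $\kappa$ indices are good.

\smallskip
\emph{Step 3. For each good $\xi$ there is $y_\xi\in F_\xi$ such that \eqref{eq:diag} holds with $y=y_\xi$.}
Let $\varepsilon>0$ be rational. Each $z\in A_\xi'$ lies outside $\Bad(m,\varepsilon)$; let $n_z$ be an integer witnessing this. The set
\[
C=A_\xi\cap\bigcup_{z\in A_\xi'}D(z,n_z)
\]
is cofinite in $A_\xi$, so \eqref{eq:repr} gives $T(\id C\otimes x)=mC$. Since $|A_\xi'|\le2$, for all but finitely many $d$ we have $\|\sum_{e\in H}m(d,e)\|\le2\varepsilon$ for every finite $H\subset C\setminus\{d\}$. As $N$ is $1$-norming, it follows that
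\begin{equation}\label{eq:approx}
\norm{T(\id C\otimes x)(d)-\id C(d)\,m(d,d)}\le2\varepsilon
\quad\text{for all but finitely many }d\in D.
\end{equation}

Along $A_\xi$, the function $T(\id C\otimes x)$ converges to a point of $F_\xi$. Since $\varepsilon$ is arbitrary, \eqref{eq:approx} shows that $m(d,d)$ is Cauchy along $A_\xi$ and that its limit $y_\xi$ belongs to $F_\xi$. Using \eqref{eq:approx} again, we see that $T(\id C\otimes x)-\id C\otimes y_\xi$ is within $2\varepsilon$ of $c_0(D,E)$. Replacing $C$ by $A_\xi$ changes this vector by an element of $Y$. Therefore
\[
\dist\big(T(\id{A_\xi}\otimes x)-\id{A_\xi}\otimes y_\xi,\,Y\big)\le2\varepsilon
\]
for every rational $\varepsilon>0$, as required.

\smallskip
\emph{Step 4. The vector $y_\xi$ is the same for all good $\xi$.}
Suppose that $\xi_0$ and $\xi_1$ are good and $y_{\xi_0}\ne y_{\xi_1}$. Choose $U_0,U_1\in\mathcal U$ with disjoint closures and $y_{\xi_i}\in U_i$. Then $A_{\xi_i}\setminus S_{U_i}$ is finite, so $A'_{\xi_i}\subset S'_{U_i}$. As $\xi_i$ is good, $S_{U_i}$ must be large. Thus $(S_{U_0},S_{U_1})$ is a task, and some good stage $\zeta$ is devoted to it. The set $A_\zeta$ meets both $S_{U_0}$ and $S_{U_1}$ in infinite sets. Hence $y_\zeta\in\overline{U_0}\cap\overline{U_1}$, a contradiction.
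\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Each $F\in\F$ equals $F_\xi$ for $\lambda$ indices $\xi$, and $\lambda>\kappa$. So the vector $y$ in Proposition \ref{prop:diagonal} is unique; call it $ax$. The first formula in \eqref{eq:diag}, used at indices with $F_\xi=E$, shows that $a$ is linear and $\norm a\le\norm T$. Using indices with $F_\xi=F$, we get $a(F)\subset F$. We may therefore define $\Lambda(T)=a\in\Alg\F$. The same formula shows that $\Lambda$ is linear, that $\Lambda(\widehat b)=b$ for $b\in\Alg\F$, and that
\begin{equation}\label{eq:vanish}
\Lambda(T)=0\quad\text{whenever }T\text{ vanishes on }c_0(D,E).
\end{equation}

For each $F\in\F$, choose a dense subset $F^0\subset F$ of cardinality at most $\kappa$. The space $X$ is generated by $c_0(D,E)$ and the vectors $\id{A_\xi}\otimes x$ with $x\in F_\xi^0$. The operator $T-\widehat a$ maps $c_0(D,E)$ into $Y$, and by \eqref{eq:diag} it maps all but at most $\kappa$ of these vectors into $Y$. Hence
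\begin{equation}\label{eq:small}
T-\widehat{\Lambda(T)}\in\X_\kappa(X).
\end{equation}
A subspace of $X$ of density at most $\kappa$ is annihilated by all but at most $\kappa$ of the maps $\ell_\xi$. Thus
\begin{equation}\label{eq:intertwine}
\ell_\xi\circ T=\Lambda(T)\circ\ell_\xi\qquad\text{for all but at most $\kappa$ indices }\xi.
\end{equation}
Since $\ell_\xi$ maps $X$ onto $E$ for $\lambda$ indices $\xi$, it follows from \eqref{eq:intertwine} that $\Lambda$ is multiplicative and vanishes on $\X_\kappa(X)$. Together with \eqref{eq:small}, this proves (a) and (b).

It remains to prove (c). For each $f$, only countably many of the vectors $T_\gamma f$ are non-zero. So the set $G$ of those $\gamma$ for which $T_\gamma$ does not vanish on $c_0(D,E)$ has cardinality at most $\kappa$. By the uniform boundedness principle, $Sf=\sum_{\gamma\in G}T_\gamma f$ defines a bounded operator. By \eqref{eq:vanish}, $\Lambda(S)=\Lambda(T)$, and $\Lambda(T_\gamma)=0$ for $\gamma\notin G$. Choose $\xi$ with $F_\xi=E$ at which \eqref{eq:intertwine} holds for $S$ and for all $T_\gamma$ with $\gamma\in G$. For $f=\id{A_\xi}\otimes x$ we obtain
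\[
\Lambda(T)x=\ell_\xi(Sf)=\sum_{\gamma\in G}\ell_\xi(T_\gamma f)=\sum_\gamma\Lambda(T_\gamma)x.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{th:category} and \ref{th:algebra}}\label{sec:category}

Until the proof of Theorem \ref{th:algebra}, the scalars are real and $\C$ is a category of operators on $(Y_i)_{i\in I}$. Choose dense $\mathbb Q$-linear subspaces $\C_0(i,j)\subset\C(i,j)$ which contain the identities and are closed under composition. If $\C$ is separable, choose them countable.

\subsection{A monoid which records the relations of $\C$}
A \emph{relation} $\rho$ consists of indices $i,j,i_1,\dots,i_m\in I$, where $m\ge1$, and contractions $b_k\in\C_0(i,i_k)$ and $c_k\in\C_0(i_k,j)$, such that
\[
a=\sum_{k=1}^mc_kb_k
\]
is also a contraction.

We form a directed graph whose vertices are the elements of $I$ and the relations. Paths are written from right to left, and $e_x$ is the trivial path at the vertex $x$. For each $i,j\in I$ and each contraction $f\in\C_0(i,j)$ there is an arrow $[f]\colon i\to j$, with one exception: if $i=j$ and $f$ is the identity, we add no arrow and put $[f]=e_i$. Each relation $\rho$ as above has its own arrows
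\[
v\colon i\to\rho,\qquad s_k\colon i_k\to\rho,\qquad u\colon\rho\to j,\qquad p_k\colon\rho\to i_k\qquad(1\le k\le m).
\]
There are no other arrows.

Call a path \emph{reduced} if all its interior vertices belong to $I$. Let $M$ consist of the reduced paths, a zero $0$ and an identity $1$. The product of two reduced paths is $0$ if they cannot be concatenated, and is their concatenation if that is reduced. In the remaining case the two paths are non-trivial and meet at a relation $\rho$. We then concatenate them and replace the two arrows at the junction according to the rules
\begin{equation}\label{eq:rules}
uv=[a],\qquad us_k=[c_k],\qquad p_kv=[b_k],\qquad
p_ks_l=\begin{cases}e_{i_k}&\text{if }k=l,\\0&\text{if }k\neq l.\end{cases}
\end{equation}
The result is a reduced path or $0$.

\begin{lemma}\label{lmm:M}
$M$ is a weakly cancellative monoid with zero. It is countable if $\C$ is separable.
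\end{lemma}

\begin{proof}
No arrow has relations at both ends. So, in an arbitrary path, different interior visits to relations involve disjoint pairs of consecutive arrows, and a replacement creates no new such visit. Both bracketings of a product of three composable reduced paths are therefore obtained by making all replacements in the concatenation. This proves associativity.

Consider the equation $sx=t$ with $t\neq0$. We may assume that $s$ is a reduced path, and we may disregard the possible solution $x=1$. There is at most one solution for which no replacement is made. For any other solution, $s$ starts at a relation $\rho$ and $x=\alpha x'$, where $\alpha$ is one of the finitely many arrows into $\rho$ and $x'$ is an initial subpath of $t$. So there are finitely many solutions. The equation $xs=t$ is treated symmetrically, and the last assertion is clear.
\end{proof}

For each relation $\rho$, the paths $s_kp_k$ are mutually orthogonal idempotents. Hence
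\[
q_\rho=e_\rho-\sum_{k=1}^ms_kp_k
\]
is an idempotent in $\ell_1[M]$, and \eqref{eq:rules} gives
\begin{equation}\label{eq:key}
uq_\rho v=[a]-\sum_{k=1}^m[c_k][b_k].
\end{equation}
Let $J$ be the closed ideal of $\ell_1[M]$ generated by all the $q_\rho$.

\begin{lemma}\label{lmm:pi}
For $i,j\in I$ there are metric surjections $\pi\colon e_j\ell_1[M]e_i\to\C(i,j)$ which preserve identities and products, and whose kernels are $J\cap e_j\ell_1[M]e_i$.
\end{lemma}

\begin{proof}
For a relation $\rho$, let $Y_\rho$ be $Y_{i_1}\times\dots\times Y_{i_m}$ with the norm
\[
\norm{(y_k)}=\max\Big\{\norm{y_1},\dots,\norm{y_m},\Big\|\sum_kc_ky_k\Big\|\Big\}.
\]
Represent $s_k$ and $p_k$ by the coordinate inclusions and projections, $v$ by $y\mapsto(b_ky)_k$, $u$ by $(y_k)\mapsto\sum_kc_ky_k$, and $[f]$ by $f$. These operators are contractions and satisfy \eqref{eq:rules}. Regard them as operators on the $c_0$-sum $Y$ of the spaces attached to all vertices, and represent trivial paths by the projections onto the summands. We obtain a contractive unital homomorphism $\pi\colon\ell_1[M]\to\B(Y)$. It annihilates each $q_\rho$, and hence $J$.

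The corner $e_j\ell_1[M]e_i$ is the $\ell_1$-space on the reduced paths from $i$ to $j$, and these are products of elements $[f]$. So $\pi$ maps the unit ball of the corner onto a dense subset of the unit ball of $\C(i,j)$. It is therefore a metric surjection between these spaces.

To find its kernel, write $\equiv$ for congruence modulo $J$. By \eqref{eq:key}, contractions in $\C_0$ satisfy
\[
[cb]\equiv[c][b]\qquad\text{and}\qquad[b_1+\dots+b_m]\equiv[b_1]+\dots+[b_m],
\]
the latter provided that the sum is a contraction. It follows in turn that $[0]\equiv0$, $[-b]\equiv-[b]$, $[b]\equiv m[b/m]$, and $[rb]\equiv r[b]$ for rational $r$ with $|r|\le1$.

Let $x=\sum_wr_ww$ be a finite rational combination of reduced paths from $i$ to $j$ with $\sum_w|r_w|\le1$. Then
\[
x\equiv\sum_w[r_w\pi(w)]\equiv[\pi(x)].
\]
If also $\norm{\pi(x)}\le1/n$, then $x\equiv\frac1n[n\pi(x)]$, so $\dist(x,J)\le1/n$. For each $n$, every element of $\ker\pi$ in the unit ball of the corner is a limit of such elements $x$. It therefore belongs to $J$.
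\end{proof}

\subsection{The spaces}
Apply Proposition \ref{prop:monoid} to $M$, with $\kappa=\omega$ if $\C$ is separable, and write $X=C_0(K)$. For $i\in I$ and for each relation $\rho$, put
\[
X_i=\widehat e_i(X),\qquad
X_\rho=\widehat q_\rho(X)=\widehat e_\rho(X)\cap\bigcap_{k=1}^m\ker\widehat p_k .
\]
The last equality holds because $e_\rho q_\rho=q_\rho$ and $p_kq_\rho=0$, while $\widehat q_\rho$ fixes every vector of the right-hand side. Since the elements of $M$ act multiplicatively, the spaces $X_i$ and $X_\rho$ are closed subalgebras of $X$.

Consider the family consisting of $c_0$, the spaces $X_\rho$ and, if $\kappa>\omega$, all closed subalgebras of $X$ of density at most $\kappa$. Let $W$ be the $c_0$-sum of this family, each member being repeated countably infinitely often. Then $W\simeq c_0(W)$. By Lemma \ref{lmm:psi}(a), $W$ is isometric to $C_0(L)$ for a $\Psi$-space $L$, which is separable if $\C$ is.

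\begin{lemma}\label{lmm:ideal}
$\Gb_W(X)=\Lambda^{-1}(J)$.
\end{lemma}

\begin{proof}
Every operator in $\X_\kappa(X)$ factors through $W$. For $\kappa=\omega$ this is Lemma \ref{lmm:psi}(b), and for $\kappa>\omega$ the closed subalgebra generated by its range is a summand of $W$. Each $\widehat q_\rho$ also factors through $W$, so $\widehat x\in\Gb_W(X)$ for all $x\in J$. Since $T-\widehat{\Lambda(T)}\in\X_\kappa(X)$ for every $T$, we get $\Lambda^{-1}(J)\subset\Gb_W(X)$.

Conversely, let $T=BA$ with $A\colon X\to W$ and $B\colon W\to X$. Let $(P_\gamma)$ be the projections onto the summands of $W$, and put $T_\gamma=BP_\gamma A$. Each $T_\gamma$ belongs either to $\X_\kappa(X)$ or to the ideal generated by some $\widehat q_\rho$. In both cases $\Lambda(T_\gamma)\in J$. Moreover, $Tf=\sum_\gamma T_\gamma f$ unconditionally for each $f\in X$. By Proposition \ref{prop:monoid}(b), $\Lambda(T)\in J$. As $\Lambda^{-1}(J)$ is a closed subspace, the proof is complete.
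\end{proof}

\begin{proof}[Proof of Theorem \ref{th:category}]
The projections $\widehat e_i$ are contractive, so we may identify $\B(X_i,X_j)$ isometrically with $\widehat e_j\B(X)\widehat e_i$. Under this identification, $\Gb_W(X_i,X_j)$ is the intersection of that corner with $\Gb_W(X)$. The homomorphism $\Lambda$ restricts to a metric surjection of the corner onto $e_j\ell_1[M]e_i$. By Lemmas \ref{lmm:pi} and \ref{lmm:ideal}, the maps
\[
\pi\circ\Lambda\colon\B(X_i,X_j)\to\C(i,j)
\]
are metric surjections with kernels $\Gb_W(X_i,X_j)$. They preserve identities and composition.

By Lemma \ref{lmm:psi}(a), $X_i\oplus W$ is isometric to $C_0(K_i)$ for a $\Psi$-space $K_i$, which is separable if $\C$ is. Clearly $C_0(K_i)\oplus W\simeq C_0(K_i)$. Of the four matrix entries of an operator $X_i\oplus W\to X_j\oplus W$, three factor through $W$. Passing to the remaining entry identifies the quotient by $\Gb_W$ isometrically with $\B(X_i,X_j)/\Gb_W(X_i,X_j)$, and these identifications preserve identities and composition.
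\end{proof}

\begin{rem}\label{rem:complex}
Let $X$, $X'$ and $W$ be real $C_0$-spaces, and denote their complex versions by a subscript $\mathbb C$. Every operator $X_{\mathbb C}\to X'_{\mathbb C}$ is uniquely of the form $S+\mathrm iT$ with $S,T\in\B(X,X')$. It has separable range if and only if $S$ and $T$ do. By expanding products into real and imaginary parts, we also see that it belongs to $\Gb_{W_{\mathbb C}}$ if and only if $S,T\in\Gb_W$. Hence the complex quotients by these ideals are the complexifications of the real ones.
\end{rem}

\begin{proof}[Proof of Theorem \ref{th:algebra}]
For (a), apply Theorem \ref{th:category} to the algebra of left multiplications on the single Banach space $\A$. Part (b) follows from (a) and Remark \ref{rem:complex}.

For (c), let $M$ be the free monoid on a dense subset of the unit ball of $\A$, with a zero adjoined; take the subset countable if $\A$ is separable. This monoid is weakly cancellative, and the natural homomorphism $\ell_1[M]\to\A$ is a metric surjection. Compose it with the map $\Lambda$ of Proposition \ref{prop:monoid}, which is a metric surjection and annihilates the compact operators.
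\end{proof}

\section{Direct sums and the choice of scalars}\label{sec:sums}

We need a form of Pe{\l}czy\'nski's decomposition method, valid over either field.

\begin{lemma}\label{lmm:decomp}
Let $X$, $X'$ and $W$ be Banach spaces with $W\simeq c_0(W)$, $X\simeq X\oplus W$ and $X'\simeq X'\oplus W$. Let $S\colon X\to X'$ and $T\colon X'\to X$ satisfy $I_X-TS\in\Gb_W(X)$. Then $X$ is isomorphic to a complemented subspace of $X'$. If also $I_{X'}-ST\in\Gb_W(X')$, then $X\simeq X'$.
\end{lemma}

\begin{proof}
Since $W\simeq W\oplus W$, every operator in $\G_W$ factors through $W$. By the Neumann series, $TS$ differs from an invertible operator by an element of $\G_W(X)$. So $S$ has a left inverse $T_1$ modulo $\G_W$, say $I_X=T_1S+BA$ with $A\colon X\to W$ and $B\colon W\to X$. The operator $x\mapsto(Sx,Ax)$ then has the left inverse $(x',w)\mapsto T_1x'+Bw$. Thus $X'\simeq X'\oplus W\simeq X\oplus Z$, where $Z$ is the range of the projection
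\[
Q=\begin{pmatrix}I_{X'}-ST_1&-SB\\-AT_1&I_W-AB\end{pmatrix}.
\]
This proves the first assertion.

Under the second hypothesis, $S$ also has a right inverse modulo $\G_W$, and this must agree with $T_1$ modulo $\G_W$. Hence $Q$ factors through $W$, so $W\simeq Z\oplus Z'$ for some space $Z'$. It follows that $W\simeq c_0(Z)\oplus c_0(Z')\simeq W\oplus Z$. Therefore $X'\simeq X\oplus W\oplus Z\simeq X\oplus W\simeq X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transfer}]
Whenever one finite sum of the spaces $Y_i$ is isomorphic to a complemented subspace of another, choose an embedding and a left inverse. Choose them to be mutually inverse if the two sums are isomorphic. Regard the $Y_i$ as real spaces, and let $\C$ be the smallest category of operators containing the matrix entries of all the chosen maps. Its members are $\mathbb K$-linear, and it is separable if $I$ is countable. Apply Theorem \ref{th:category}, and let
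\[
\Theta\colon\B(C_0(K_i,\mathbb R),C_0(K_j,\mathbb R))\to\C(i,j)
\]
be the resulting surjections.

Suppose that an isomorphism or a complemented embedding exists between two sums of the $Y_i$. Lift the entries of the two chosen maps through $\Theta$. Lemma \ref{lmm:decomp}, with $W=C_0(L,\mathbb R)$, gives the same relation between the corresponding sums of the spaces $C_0(K_i,\mathbb R)$. If $\mathbb K=\mathbb C$, we then complexify.

For the converse when $\mathbb K=\mathbb C$, first extend $\Theta$ by
\[
\Theta(S+\mathrm iT)=\Theta(S)+\mathrm i\Theta(T)\in\B(Y_i,Y_j).
\]
The extension preserves composition, because the members of $\C$ are complex-linear. Now, for either field, applying $\Theta$ entrywise sends operators between sums of the spaces $C_0(K_i)$ to operators between the corresponding sums of the $Y_i$. It preserves identities and composition, and hence both inverses and left inverses.
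\end{proof}

\begin{proof}[Proof of Theorem \ref{th:scalars}]
Let $\mathbb T$ be the unit circle, and for $i\in\mathbb Z/2\mathbb Z$ let
\[
Y_i=\{f\in C(\mathbb T,\mathbb R):f(-z)=(-1)^if(z)\text{ for all }z\in\mathbb T\}.
\]
Let $\C(i,j)$ consist of the multiplications by functions in $Y_{i+j}$. The norm of such an operator is the supremum norm of the function, so $\C$ is a separable category of operators. Theorem \ref{th:category} gives Mr\'owka spaces $K_0$ and $K_1$, a real $C_0$-space $W$, and surjections $\Theta$ as above with kernels $\Gb_W$. Put $X_i=C_0(K_i,\mathbb R)$.

An isomorphism $X_0\to X_1$ and its inverse would give functions $g,h\in Y_1$ with $gh=1$. This is impossible, since an odd continuous real function on $\mathbb T$ has a zero. Thus $X_0\not\simeq X_1$.

Choose $S_1,S_2\colon X_0\to X_1$ and $T_1,T_2\colon X_1\to X_0$ such that $\Theta(S_1)$ and $\Theta(T_1)$ are multiplication by $\operatorname{Re}z$, while $\Theta(S_2)$ and $\Theta(T_2)$ are multiplication by $\operatorname{Im}z$. Put $S=S_1+\mathrm iS_2$ and $T=T_1-\mathrm iT_2$. Then
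\[
TS-I=(T_1S_1+T_2S_2-I)+\mathrm i(T_1S_2-T_2S_1),
\]
and $\Theta$ annihilates both brackets. The same argument applies to $ST-I$. By Remark \ref{rem:complex} and Lemma \ref{lmm:decomp}, $C_0(K_0,\mathbb C)\simeq C_0(K_1,\mathbb C)$.

Finally, over either field $C_0(K_i)$ contains a complemented copy of $c_0$, so it is isomorphic to $C_0(K_i)\oplus\mathbb K$. The one-point compactifications of $K_0$ and $K_1$ therefore have the required properties.
\end{proof}

\section{Finite-dimensional quotients, closed ideals and algebra norms}\label{sec:finite}

Let $\A$ be a real unital algebra of dimension $n\geq1$. It acts on both sides of $V=\A^*$ by
\[
(av)(b)=v(ba)=(vb)(a)\qquad(a,b\in\A,\ v\in V),
\]
and the left action is faithful. Fix a basis $u_1,\dots,u_n$ of $V$, and let $|v|$ be the largest modulus of the coordinates of $v$ in this basis. Choose a basis $b_1=1,b_2,\dots,b_n$ of $\A$, scaled so that $|vb_s|\le|v|$ for all $v$ and $s$.

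As a Banach space, we identify $V$ with $\ell_\infty^n$ through $v\mapsto(v(b_s))_{s=1}^n$. Thus $c_0(\Delta,V)=c_0(\Delta\times\{1,\dots,n\})$ for any set $\Delta$. We first describe $\A$ by equations with integer coefficients.

\begin{lemma}\label{lmm:integer}
There are countable sets $\Delta$ and $\Gamma$, an element $(v_k)_{k\in\Delta}$ of $U=c_0(\Delta,V)$ whose terms span $V$, and a surjective operator $B\colon U\to c_0(\Gamma)$ with integer matrix entries, such that
\[
\ker B=\{(av_k)_{k\in\Delta}:a\in\A\}.
\]
\end{lemma}

\begin{proof}
We construct disjoint finite sets $\Delta_r$, for $r\ge0$, and vectors $v_k$ with $|v_k|\le2^{-r}$ for $k\in\Delta_r$. Each $\Delta_r$ contains distinguished indices $k(1,r),\dots,k(n,r)$, with $v_{k(i,r)}=2^{-r}u_i$, and $\Delta_0$ contains nothing else. Call the pairs $(k(i,r),1)$ \emph{special}, and all other pairs $(k,s)$ \emph{ordinary}.

Suppose that $\Delta_r$ has been constructed. For each ordinary pair $(k,s)$ with $k\in\Delta_r$, put a new index $k'=k'(k,s)$ into $\Delta_{r+1}$. Since $|2v_kb_s|\le4\cdot2^{-r-1}$, there are integers $c_i=c_i(k,s)$ with $|c_i|\le4$ such that
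\begin{equation}\label{eq:digits}
v_{k'}=2v_kb_s-\sum_{i=1}^nc_i\,2^{-r-1}u_i
\end{equation}
satisfies $|v_{k'}|\le2^{-r-1}$. The set $\Delta_{r+1}$ consists of these indices and the distinguished ones. Let $\Delta=\bigcup_r\Delta_r$.

For $f\in U$, define
\begin{align*}
(Rf)(k(i,0),1)&=f(k(i,0),1),\\
(Rf)(k(i,r),1)&=2f(k(i,r),1)-f(k(i,r-1),1)&&(r\ge1),\\
(Rf)(k,s)&=2f(k,s)-f(k',1)-\sum_{i=1}^nc_if(k(i,r+1),1),
\end{align*}
where, in the last line, $(k,s)$ is ordinary and $k\in\Delta_r$. The absolute row sums are at most $4n+3$, the sets $\Delta_r$ are finite, and each row involves only neighbouring levels. So $R\in\B(U)$.

Divide the coordinates into three groups: the special pairs with $r=0$, the other special pairs, and the ordinary pairs. Then $R$ is block lower triangular. Its first diagonal block is the identity, and the other two have the form $2I-C$ with $\norm C\le1$. Hence $R$ is invertible.

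Let $\Gamma$ be the union of the last two groups, and let $Bf$ be the restriction of $Rf$ to $\Gamma$. Then $B$ is surjective and $\dim\ker B=n$. For $a\in\A$, the vector $f_a=(av_k)_k\in U$ has coordinates $f_a(k,s)=(v_kb_s)(a)$. By \eqref{eq:digits} and the choice of the vectors $v_{k(i,r)}$, we have $Bf_a=0$. The map $a\mapsto f_a$ is injective, because $f_a(k(i,0),1)=u_i(a)$. Its range is therefore all of $\ker B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
By Remark \ref{rem:complex}, it is enough to prove the real case. We keep the notation of Lemma \ref{lmm:integer}. The matrix of $B$ has integer entries, bounded absolute row sums and finitely supported columns. Splitting each row into signed unit vectors, we can write
\[
B=\sum_{l=1}^{2m}(-1)^lB_l
\]
for some $m$ and some substitution operators $B_l\colon U\to c_0(\Gamma)$. Let $P=c_0(\Gamma)\oplus U^{2m-1}$, and define $Q\colon U^{2m}\to P$ by
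\[
Q(f_1,\dots,f_{2m})=\Big(\sum_{l=1}^{2m}B_lf_l,\ f_1+f_2,\ f_2+f_3,\ \dots,\ f_{2m-1}+f_{2m}\Big).
\]
This operator is surjective. Indeed, we can first prescribe the last $2m-1$ components, and then correct the first one by adding a vector of the form $((-1)^lf)_l$. Its kernel is
\begin{equation}\label{eq:kernel}
\ker Q=\big\{\big((-1)^l(av_k)_k\big)_{l=1}^{2m}:a\in\A\big\}.
\end{equation}

Regard $U^{2m}$ as a $c_0$-sum of countably many copies of $V$, and let $Q_\nu\colon V\to P$ be the restriction of $Q$ to the $\nu$th copy. For fixed $l$, each coordinate of $Q(f_1,\dots,f_{2m})$ involves at most one coordinate of $f_l$, with coefficient $1$. So every $Q_\nu$ is a substitution operator.

Let $E=V\oplus P$, and let $\F$ consist of the two summands and the graphs of the operators $Q_\nu$. This is a countable family of block subspaces. For $t\in\B(V)$, let $t^{(\infty)}$ act as $t$ on every copy of $V$ in $U^{2m}$. Then
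\[
\Alg\F=\{t\oplus S:t\in\B(V),\ S\in\B(P),\ SQ=Qt^{(\infty)}\}.
\]
By the open mapping theorem, an operator $S$ with $SQ=Qt^{(\infty)}$ exists precisely when $t^{(\infty)}$ leaves $\ker Q$ invariant, and it is then unique.

By \eqref{eq:kernel}, this invariance holds when $t$ is the left action of an element of $\A$. Conversely, suppose that it holds. Applying $t^{(\infty)}$ to the vector in \eqref{eq:kernel} given by the unit of $\A$, we find $a\in\A$ with $tv_k=av_k$ for all $k$. As the $v_k$ span $V$, the operator $t$ is the action of $a$.

Consequently $\Alg\F\cong\A$, and Theorem \ref{th:main} with $\kappa=\omega$ completes the proof.
\end{proof}

\begin{rem}
The condition in the complex case is a genuine restriction. For $\theta\in\mathbb C\setminus\{0,-1\}$, let $\A_\theta$ be the four-dimensional unital algebra generated by $x,y$ subject to $x^2=y^2=0$ and $xy=\theta yx$. Modulo the square of the radical, its square-zero elements form the two lines through $x$ and $y$. Hence $\{\theta,\theta^{-1}\}$ is an isomorphism invariant. So $\A_{2\mathrm i}$ is not isomorphic to its complex conjugate $\A_{-2\mathrm i}$, and is not a complexification.

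We do not know a description of the infinite-dimensional algebras of the form $\B(C_0(K))/\X(C_0(K))$ with $K$ a Mr\'owka space.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:ideals}]
Let $K$ be an infinite Mr\'owka space. The non-zero closed ideals of $\B(C_0(K))$ are $\mathscr K(C_0(K))$ and the closed ideals containing $\X(C_0(K))$; see \cite[Proposition 1.3]{Acu2}. Indeed, every non-zero closed ideal contains the compact operators, by the approximation property. The identity of $c_0$ factors through every non-compact operator on $C_0(K)$ \cite[Theorem 1.6]{Acu1}, so any larger ideal contains $\X(C_0(K))$ by Lemma \ref{lmm:psi}(b). A projection onto a copy of $c_0$ shows that $\mathscr K(C_0(K))\neq\X(C_0(K))$.

For $n=1$, take $K$ to be a convergent sequence. For $n\ge2$, apply Theorem \ref{th:finite} to $\mathbb K[t]/(t^{n-1})$. Its proper ideals, including $\{0\}$, form a chain with $n-1$ members. Their preimages, together with $\mathscr K(C_0(K))$, are the required $n$ ideals.
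\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:norms}]
Let $M=\{0,1,s_1,s_2,\dots\}$, with $s_is_j=0$ for all $i,j$. This monoid is weakly cancellative, and $\ell_1[M]=\mathbb K1\oplus\ell_1$ with the zero product on $\ell_1$. Theorem \ref{th:monoid} realizes this algebra isometrically as $\B(C_0(K))/\X(C_0(K))$.

Every norm $\nu$ on the vector space $\ell_1$ gives an algebra norm $\alpha1+x\mapsto|\alpha|+\nu(x)$. Taking for $\nu$ the supremum norm shows that the quotient norm is not minimal. The spaces $\ell_1$ and $\ell_2$ have the same Hamel dimension, so we may also take $\nu(x)=\norm{\Phi x}_2$ for a linear bijection $\Phi\colon\ell_1\to\ell_2$. The resulting algebra norm is complete. It is not equivalent to the quotient norm, because $\ell_1\not\simeq\ell_2$.
\end{proof}

\end{document}
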